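\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Absence of critical mass in quasilinear Keller-Segel systems beyond one dimension and beyond gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the lack of a critical mass, known for a critical one-dimensional Keller-Segel system, is a general phenomenon. We prove a time-independent $L^\infty$ estimate for quasilinear drift-diffusion equations in any dimension, under an integral condition which does not involve the mass. It gives boundedness of all solutions on the whole critical line for three classes of fully parabolic systems: direct signal production in dimension one, indirect production in dimensions two and three, and sufficiently flux-limited taxis in every dimension $n\geq2$. Any number of species and arbitrary couplings are allowed. For the first two classes the integral condition is also necessary.
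\end{abstract}

\section{Introduction}

The subject of this paper is the role of the mass in critical quasilinear chemotaxis systems. The basic example is
\begin{equation}\label{KS}
\dt u=\nabla\cdot(D(u)\nabla u-S(u)\nabla v),\qquad \dt v=\Delta v-v+u
\end{equation}
in a bounded domain of $\mathbb R^n$, with $S(u)/D(u)$ growing like $u^\kappa$. For power-type coefficients, solutions are bounded if $\kappa<2/n$ \cite{TW1} and may be unbounded if $\kappa>2/n$ \cite{W1,CL2}. On the critical line $\kappa=2/n$ with $n\geq2$ the outcome depends on the size of $\int u$, see \cite{NSY,HW,BCL,LM}.

An exception occurs for $n=1$, $D(u)=1/(1+u)$ and $S(u)=u$. It was discovered by Cie\'slak and Lauren\c{c}ot \cite{CL1} in a parabolic-elliptic model. For \eqref{KS} itself, Cie\'slak and Fujie \cite{CF} proved global existence for every mass, and Bieganowski, Cie\'slak, Fujie and Senba \cite{BCFS} proved boundedness. Their proofs combine the Lyapunov functional with a functional of Fisher information type, see also \cite{CFH}. Cao and Fuest \cite{CaoF} recently asked whether the whole one-dimensional critical line behaves in this way. For $D=(1+u)^{m-1}$ and $S=u(1+u)^m$ they confirmed it for \eqref{KS} when $m\leq-1$, and for its parabolic-elliptic versions also when $m>0$. All these arguments need one space dimension, together with a gradient structure or an elliptic signal.

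We show that none of these features is the cause of the phenomenon. What matters is that the potential created by a point mass is H\"older continuous. Then every dyadic range of densities holds back a definite amount of mass. On the critical line these amounts are not summable, so no finite mass can pass through all the ranges.

The same situation arises in two other models. The first has indirect signal production. For linear diffusion its critical dimension is four, with threshold $(8\pi)^2$ under suitable symmetry or boundary conditions \cite{FS1,FS2}. Its quasilinear version has critical exponent $\kappa=4/n$. Subcritical boundedness is due to Ding and Wang \cite{DW}, and supercritical blowup for a simplified system with $n\geq3$ to Tao and Winkler \cite{TW2}. The second model has a flux-limited drift of size $|\nabla v|^\theta$, see \cite{W2}.

We now state the results. Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain. We consider finitely many species $u_i$ and signals $v_j$, with
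\begin{equation}\label{eq}
\dt u_i=\nabla\cdot\big(D_i(u_i)\nabla u_i-S_i(u_i)\,b_i\big),\qquad g_j:=\sum_l\alpha_{jl}u_l ,
\end{equation}
coupled in one of the following ways.
\begin{enumerate}
\item[(I)] $n=1$, $\ b_i=\sum_j\chi_{ij}\nabla v_j$, $\ \tau_j\dt v_j=\Delta v_j-v_j+g_j$.
\item[(II)] $n\in\{2,3\}$, $\ b_i=\sum_j\chi_{ij}\nabla v_j$, and
$$\tau_j\dt v_j=\Delta v_j-v_j+w_j,\qquad \sigma_j\dt w_j=\Delta w_j-w_j+g_j .$$
\item[(III)] $n\geq2$, $\ 0\leq\theta<\frac1{n-1}$, and
$$b_i=\sum_j\chi_{ij}(1+|\nabla v_j|^2)^{\frac{\theta-1}2}\nabla v_j,\qquad \tau_j\dt v_j=\Delta v_j-v_j+g_j .$$
\end{enumerate}
Here $\tau_j,\sigma_j>0$, and $\chi_{ij},\alpha_{jl}$ are real numbers subject to no sign or symmetry condition. All unknowns satisfy the homogeneous Neumann condition. The initial data belong to $W^{1,\infty}(\Omega)$, and those of the $u_i$ are nonnegative.

By a \emph{modulus} we mean an increasing bijection $\omega$ of $[0,\infty)$ such that, for some $\gamma>0$,
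\begin{equation}\label{mod}
\omega(\lambda s)\leq\lambda^\gamma\omega(s)\qquad\mbox{for }s\geq0,\ 0<\lambda\leq1 .
\end{equation}
Each system has its own modulus and its own critical exponent $\kappa_c$:
$$
\begin{array}{c|c|c|c|c}
 & \mbox{(I)} & \mbox{(II)},\ n=2 & \mbox{(II)},\ n=3 & \mbox{(III)}\\ \hline
\omega(s) & s & s\log(e+1/s) & s^{1/3} & s^{(1-\theta(n-1))/n}\\
\kappa_c & 2 & 2 & 4/3 & 1+(1-\theta(n-1))/n
\end{array}
$$
(The second function satisfies \eqref{mod} because $\inf_{s>0}s\omega'(s)/\omega(s)>0$.) Our hypotheses on a pair $(D,S)$ are:
\begin{enumerate}
\item[(A0)] $D,S\in C^2[0,\infty)$, $D>0$, $S(0)=0$, and $S>0$ on $(0,\infty)$;
\item[(A1)] $\xi D(\xi)/S(\xi)\geq h(\xi)$ for $\xi\geq1$, where $h$ is positive and continuous and, for some $L\geq1$,
$$h(\xi)\leq Lh(\xi')\qquad\mbox{whenever }1\leq\xi\leq\xi'\leq2\xi;$$
\item[(A2)] $\int_1^\infty\omega^{-1}(h(\xi))\,d\xi=\infty$.
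\end{enumerate}

\begin{theo}\label{ThMain}
In each of the cases (I), (II), (III), let every pair $(D_i,S_i)$ satisfy (A0)-(A2). Then for all initial data the solution is global, and all $u_i$ are bounded on $\Omega\times(0,\infty)$.
\end{theo}

\begin{rem}
If $S/D\leq C\xi^{\kappa_c}$ for $\xi\geq1$, then (A1) and (A2) hold with $h=\xi^{1-\kappa_c}/C$. So there is no critical mass anywhere on these critical lines, however $D$ and $S$ behave separately. The case (I) with one species answers the question of \cite{CaoF}.
\end{rem}

Condition (A2) cannot be weakened.

\begin{theo}\label{ThSharp}
Consider one species and one signal, with $\chi=\alpha=\tau=\sigma=1$, either in case (I) with $\Omega=(0,1)$ or in case (II) with $\Omega$ the unit ball. Let (A0) hold, and let (A1) hold with $h=\xi D/S$. Then all solutions are bounded if and only if (A2) holds. If it fails, there is an unbounded solution of every sufficiently large mass.
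\end{theo}

For example, let $S/D=\xi^{\kappa_c}(\log\xi)^\beta$ for large $\xi$. All solutions are bounded precisely for $\beta\leq1$ if $n=1$, for $\beta\leq0$ if $n=2$, and for $\beta\leq1/3$ if $n=3$.

Theorem \ref{ThMain} comes from an estimate for the single equation
\begin{equation}\label{drift}
\dt u=\nabla\cdot(D(u)\nabla u-S(u)b)\quad\mbox{in }\Omega\times(0,T)
\end{equation}
with zero flux through $\partial\Omega$, where $T\leq\infty$. We ask for no bound on the variation of $b$ in time, only for the following one-sided inequality.
\begin{enumerate}
\item[(H)] There is $B>0$ such that for all $t\in(0,T)$, all $s\in(0,1]$ and all Lipschitz $\varphi:\overline\Omega\to[0,1]$ with $|\{\varphi>0\}|\leq s$,
$$\io b(t)\cdot\nabla\varphi\leq B\,\omega(s)\Big(s^{\frac12-\frac1n}\|\nabla\varphi\|_2+s^{1-\frac2n}\Big).$$
\end{enumerate}

\begin{theo}\label{ThDrift}
Let $n\geq1$, let $\omega$ be any modulus, and assume (A0)-(A2) and (H). Every nonnegative solution $u\in C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$ of \eqref{drift} is bounded by a constant depending only on $\Omega$, $\omega$, $h$, $B$ and $\|u(0)\|_\infty$.
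\end{theo}

\begin{rem}
We prove no converse in case (III), and we do not decide whether the solutions in Theorem \ref{ThSharp} blow up in finite time. Hypothesis (A1) excludes some very irregular diffusions which are allowed in \cite{BCFS}.
\end{rem}

Section 2 lists standard facts. Section 3 contains the main step, in which the masses lying above finitely many dyadic levels are compared, all at once, with a decreasing sequence. At a first contact the lower levels show that a superlevel set is small, and the next level shows that it is well filled. Together these facts make diffusion stronger than the drift. In Section 4 we deduce Theorem \ref{ThDrift} by De Giorgi's iteration. Sections 5 and 6 contain the proofs of Theorems \ref{ThMain} and \ref{ThSharp}. The last two sections treat spaces of any dimension $d<2$ and elliptic signals.

The comparison is inspired by the mass concentration method of D\'iaz and Nagai \cite{DN}. For $\omega(s)=s$, (A2) is the classical Bernstein-Nagumo condition for the primitive of $u$. The link between condensation and the mass of singular steady states is familiar from Fokker-Planck equations with a fixed potential, see \cite{CHR}. For stationary states of aggregation equations with continuous kernels, a related lack of criticality was found in \cite{CCH}.

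\section{Preliminaries}

We use the following standard local theory, see \cite{Am,LSU,TW1}.

\begin{lem}\label{local}
Under (A0), each of the systems (I)-(III) has a unique maximal classical solution. The $u_i$ are nonnegative, they are positive if their initial data are, and $\io u_i$ is conserved. If all $u_i$ are bounded, the solution is global, and for some $a>0$ it is bounded in $C^{2+a,1+a/2}(\overline\Omega\times[t,t+1])$ uniformly in $t\geq1$.
\end{lem}

We recall the reason for the last assertion. Bounded $u_i$ give bounded $\nabla v_j$. Then \eqref{eq} is uniformly parabolic with a bounded drift, so the $u_i$ are H\"older continuous. Schauder estimates apply first to the signals and then to the species.

Let $P_r=e^{r\Delta}$ be the Neumann heat semigroup, and let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. The Gaussian bounds for the heat kernel and its derivatives \cite{EI}, together with the spectral gap, give for all $r>0$
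\begin{align}
&\|P_rf\|_\infty\leq C_*(1+r^{-n/2})\|f\|_1,\label{ultra}\\
&r^{1/2}\|\nabla P_rf\|_p+r\|\Delta P_rf\|_p\leq Cr^{-\frac n2(1-\frac1p)}\|f\|_1,\qquad p\in\{1,\infty\}.\label{der}
\end{align}

\begin{lem}\label{FK}
There are $s_*\in(0,1]$ and $C_F\geq1$ such that $\|\varphi\|_2\leq C_Fs^{1/n}\|\nabla\varphi\|_2$ whenever $\varphi\in H^1(\Omega)$ and $|\{\varphi\neq0\}|\leq s\leq s_*$.
\end{lem}

\begin{proof}
By the spectral theorem and \eqref{ultra},
$$\|\varphi\|_2^2\leq r\|\nabla\varphi\|_2^2+\io\varphi P_r\varphi\leq r\|\nabla\varphi\|_2^2+C_*(1+r^{-n/2})s\|\varphi\|_2^2 .$$
Take $r=(4C_*s)^{2/n}$ and $s_*=\min\{1,1/(4C_*)\}$.
\end{proof}

We shall also use the following consequence of \eqref{mod}:
\begin{equation}\label{inv}
\omega^{-1}(\Lambda y)\leq\Lambda^{1/\gamma}\omega^{-1}(y)\qquad\mbox{for }y\geq0,\ \Lambda\geq1 .
\end{equation}

\section{Main estimates}

In this section and the next, $u$ is as in Theorem \ref{ThDrift}. We put $M=\io u$ and $k_0=\max\{1,\|u(0)\|_\infty\}$.

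To an interval of levels $[k,l]$ with $k_0\leq k<l$ we attach the convex function $\Phi$ given by
$$\Phi(0)=\Phi'(0)=0,\qquad \Phi''=\frac{c_{k,l}}{S}\,{\bf 1}_{(k,l)},\qquad \frac1{c_{k,l}}=\int_k^l\frac{d\xi}{S(\xi)} .$$
Since $\Phi'$ increases from $0$ to $1$ on $[k,l]$, we have
\begin{equation}\label{Phi}
(\xi-l)_+\leq\Phi(\xi)\leq(\xi-k)_+ .
\end{equation}
We also set
$$Y(t)=\io\Phi(u(t)),\qquad \varphi=\min\Big\{\frac{(u-k)_+}{l-k},1\Big\}.$$
The function $Y$ is continuous, it is $C^1$ for $t>0$, and $Y(0)=0$. The first lemma says that $Y$ can grow only when $\varphi$ is small on average over its support.

\begin{lem}\label{window}
Let $0<Z\leq(l-k)\min_{[k,l]}D/S$ and $0<s\leq s_*$. At any time $t>0$ at which $Y'(t)\geq0$ and $|\{u>k\}|\leq s$, we have
$$\io\varphi\leq C_0\,s\Big(\frac{\omega(s)}Z\Big)^{1/2},\qquad C_0:=2C_F\sqrt B .$$
\end{lem}

\begin{proof}
Testing \eqref{drift} with the Lipschitz function $\Phi'(u)$ gives
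\begin{equation}\label{test}
\frac{Y'}{c_{k,l}(l-k)}=-(l-k)\io\frac{D(u)}{S(u)}|\nabla\varphi|^2+\io b\cdot\nabla\varphi .
\end{equation}
Put $X=s^{\frac1n-\frac12}\|\nabla\varphi\|_2$ and $\eta=B\omega(s)/Z$. If $\eta>1$, the claim follows from $\io\varphi\leq s$. If $\eta\leq1$, then \eqref{test} and (H) give $X^2\leq\eta(X+1)$, so $X\leq2\sqrt\eta$. By Lemma \ref{FK},
$$\io\varphi\leq s^{1/2}\|\varphi\|_2\leq C_FsX\leq2C_Fs\sqrt\eta .\qedhere$$
\end{proof}

Now define
$$k_j=2^jk_0,\qquad \delta_j=\min\big\{1,\ k_j\,\omega^{-1}(h(k_j))\big\},\qquad q=L^{1/\gamma}.$$
By (A1) and \eqref{inv}, $\omega^{-1}(h(\xi))\leq q\,\omega^{-1}(h(k_j))$ for $\xi\in[k_{j-1},k_j]$. Together with (A2) this yields
\begin{equation}\label{delta}
\delta_{j-1}\leq q\delta_j,\qquad \omega(\delta_j/k_j)\leq h(k_j),\qquad \sum_j\delta_j=\infty .
\end{equation}

\begin{prop}\label{key}
There is $\eps_1>0$, depending only on $C_0$, $L$, $\gamma$ and $s_*$, with the following property. Let $0<\eps\leq\eps_1$, and let $J\geq2$ satisfy $\eps\sum_{j=1}^J\delta_j>M$. If $T'<T$ and $u\leq8k_J$ on $\Omega\times[0,T']$, then
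$$|\{u(t)>4k_J\}|\leq\eps\delta_J/k_J\qquad\mbox{for all }t\in[0,T'] .$$
\end{prop}

\begin{proof}
For $0\leq j\leq J$ let $\Phi_j,Y_j,\varphi_j$ correspond to $[k_j,k_{j+1}]$, and put $y_j=\eps\sum_{i=j}^J\delta_i$. We claim that $Y_j<y_j$ on $[0,T']$ for all these $j$.

If not, there is a first time $t>0$ at which $Y_j=y_j$ for some $j$. At this time $Y_j'\geq0$, and $Y_i\leq y_i$ for all $i\leq J$. Moreover $j\geq2$, because $Y_0,Y_1\leq M<y_1<y_0$.

We first bound the support of $\varphi_j$. By \eqref{Phi},
$$\Phi_{j-2}(u)-\Phi_j(u)\geq(u-k_{j-1})_+-(u-k_j)_+\geq\tfrac12k_j{\bf 1}_{\{u>k_j\}} .$$
Since $Y_{j-2}-Y_j\leq y_{j-2}-y_j=\eps(\delta_{j-2}+\delta_{j-1})$, we obtain
$$|\{u>k_j\}|\leq s:=4q^2\eps\,\delta_j/k_j .$$

Next we bound $\io\varphi_j$ from below. If $j<J$, then
$$\Phi_j(u)-\Phi_{j+1}(u)\leq(u-k_j)_+-(u-k_{j+2})_+\leq3k_j\varphi_j ,$$
while $Y_j-Y_{j+1}\geq y_j-y_{j+1}=\eps\delta_j$. If $j=J$, then $\Phi_J(u)\leq7k_J\varphi_J$ because $u\leq8k_J$, while $Y_J=\eps\delta_J$. In both cases
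$$\io\varphi_j\geq\frac{\eps\delta_j}{7k_j}=\frac s{28q^2}.$$

Suppose that $4q^2\eps_1\leq s_*$. Then $s\leq s_*$, and $\omega(s)\leq(4q^2\eps)^\gamma h(k_j)$ by \eqref{mod} and \eqref{delta}. In view of (A1), Lemma \ref{window} applies with $Z=h(k_j)/(2L)$ and gives
$$\frac1{28q^2}\leq C_0\sqrt{2L}\,(4q^2\eps)^{\gamma/2}.$$
This is false for small $\eps_1$, which proves the claim. Finally,
$$2k_J|\{u>4k_J\}|\leq\io(u-2k_J)_+\leq Y_J<\eps\delta_J .\qedhere$$
\end{proof}

\section{Improved regularity}

We now turn the smallness of one superlevel set into a pointwise bound.

\begin{lem}\label{DG}
There is $\eps_2\in(0,\eps_1]$, depending only on $C_0$, $L$, $\gamma$ and $s_*$, such that the hypotheses of Proposition \ref{key} with $\eps=\eps_2$ imply $u\leq6k_J$ on $\Omega\times[0,T']$.
\end{lem}

\begin{proof}
Write $K=k_J$, and for $i\geq0$ put
$$l_i=(6-2^{1-i})K,\qquad s_i=\sup_{t\leq T'}|\{u(t)>l_i\}|,\qquad x_i=Ks_i/\delta_J .$$
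Proposition \ref{key} gives $x_i\leq x_0\leq\eps$. In particular $s_i\leq s_*$ and $\omega(s_i)\leq x_i^\gamma h(K)$. We may assume that all $s_i$ are positive.

Let $Y$ and $\varphi$ correspond to the interval $[l_i,\,l_i+2^{-i-1}K]$, the lower half of $[l_i,l_{i+1}]$. By \eqref{Phi} and the bound $u\leq8K$,
$$2^{-i-1}K\,|\{u>l_{i+1}\}|\leq Y\leq4K\io\varphi .$$
The maximum of $Y$ over $[0,T']$ is positive, so it is attained at a positive time, and there $Y'\geq0$. By (A1) we have $D/S\geq h(K)/(8L^3K)$ on $[4K,8K]$. Hence Lemma \ref{window} applies at that time with $s=s_i$ and $Z=2^{-i-4}L^{-3}h(K)$, and
$$2^{-i-1}Ks_{i+1}\leq\max_{[0,T']}Y\leq4KC_0\,s_i\,\big(2^{i+4}L^3x_i^\gamma\big)^{1/2}.$$
Thus $x_{i+1}\leq C_14^ix_i^{1+\gamma/2}$ with $C_1=32C_0L^{3/2}$. Choose $\eps_2$ so that $C_1\eps_2^{\gamma/2}\leq4^{-2/\gamma}$. Induction then gives $x_i\leq\eps_24^{-2i/\gamma}$. So $s_i\to0$, and $u\leq6K$.
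\end{proof}

\begin{proof}[Proof of Theorem \ref{ThDrift}]
Take $\eps=\eps_2$. By \eqref{delta} there is $J\geq2$ with $\eps\sum_{j=1}^J\delta_j>k_0|\Omega|\geq M$. Initially $u\leq k_0<8k_J$. If $\|u(t)\|_\infty$ reached $8k_J$ at a first time $T'<T$, Lemma \ref{DG} would give $\|u(T')\|_\infty\leq6k_J$. Hence $u<8k_J$ on $\Omega\times[0,T)$.
\end{proof}

\section{Estimates of the signal}

It remains to check (H) using only the conservation of mass. After a shift of the initial time, we may assume that the data of the signals are in $C^2(\overline\Omega)$ and satisfy the Neumann condition. We drop the index $j$. All we use about the source is that $\sup_t\|g(t)\|_1<\infty$, and we extend $g$ by zero to $t<0$.

Duhamel's formula reads $v=v^0+v^1$, where
\begin{align}
v^1(t)&=\int_0^\infty e^{-r}P_r\,g(t-\tau r)\,dr&&\mbox{in cases (I), (III)},\label{D1}\\
v^1(t)&=\int_0^\infty\!\!\int_0^\infty e^{-r-r'}P_{r+r'}\,g(t-\tau r-\sigma r')\,dr\,dr'&&\mbox{in case (II)}.\label{D2}
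\end{align}
The part $v^0$ comes from the initial data. Since $\Delta$ commutes with $P_r$, the function $\Delta v^0$ is bounded on $\Omega\times(0,\infty)$, and hence so is $\nabla v^0$. The constants below do not depend on $t$. We split the time integrals at the natural scale, as in Meyer's endpoint estimate \cite{Me}.

\begin{lem}\label{L1}
In case (I), $b=\pm\nabla v$ satisfies (H) with $\omega(s)=s^{2/n-1}=s$.
\end{lem}

\begin{proof}
We keep the letter $n$ to show that only $n<2$ is used. Let $\varphi$ and $s$ be as in (H), so that $\|\varphi\|_2\leq s^{1/2}$. By \eqref{ultra} and the spectral theorem,
$$e^{-r}\|\Delta P_r\varphi\|_\infty\leq Cr^{-n/4}\|\Delta P_{r/2}\varphi\|_2\leq Cr^{-n/4}\min\big\{r^{-1/2}\|\nabla\varphi\|_2,\ r^{-1}s^{1/2}\big\}.$$
We have $\io\nabla P_rg\cdot\nabla\varphi=-\io g\,\Delta P_r\varphi$. In \eqref{D1} we use the first bound for $r<s^{2/n}$, where it is integrable since $n<2$, and the second for $r>s^{2/n}$. This gives
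$$\Big|\io\nabla v^1\cdot\nabla\varphi\Big|\leq C\big(s^{\frac1n-\frac12}\|\nabla\varphi\|_2+1\big),$$
which is the bound in (H). The contribution of $v^0$ is at most $\|\Delta v^0\|_\infty s\leq C$.
\end{proof}

\begin{lem}\label{L2}
In case (II), $b=\pm\nabla v$ satisfies (H) with $\omega(s)=s\log(e+1/s)$ if $n=2$, and with $\omega(s)=s^{1/3}$ if $n=3$.
\end{lem}

\begin{proof}
Let $E=\{\varphi>0\}$. By \eqref{der}, $\int_E|\Delta P_rg|\leq Cr^{-1}\min\{1,sr^{-n/2}\}$. Taking $r+r'$ as a new variable in \eqref{D2}, we find
$$\Big|\io\nabla v\cdot\nabla\varphi\Big|\leq\int_E|\Delta v|\leq Cs+C\int_0^\infty e^{-r}\min\{1,sr^{-n/2}\}\,dr .$$
The right-hand side is at most $Cs\log(e+1/s)$ if $n=2$, and at most $Cs^{2/3}$ if $n=3$. In both cases this equals $C\omega(s)s^{1-2/n}$.
\end{proof}

\begin{lem}\label{L3}
In case (III), any $b$ with $|b|\leq1+|\nabla v|^\theta$ satisfies (H) with $\omega(s)=s^{(1-\theta(n-1))/n}$.
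\end{lem}

\begin{proof}
For any measurable $E\subset\Omega$, \eqref{der} and \eqref{D1} give
$$\int_E|\nabla v|\leq C|E|+C\int_0^\infty r^{-1/2}\min\{1,|E|r^{-n/2}\}\,dr\leq C|E|^{1/n},$$
because $n\geq2$. So the decreasing rearrangement of $|\nabla v|$ is at most $Cy^{-(n-1)/n}$ at the point $y$. Since $2\theta(n-1)/n<1$, for $|E|\leq s\leq1$ we get
$$\|b\|_{L^2(E)}\leq Cs^{\frac12-\frac{\theta(n-1)}n}=C\omega(s)s^{\frac12-\frac1n}.$$
Now apply the Cauchy-Schwarz inequality on $E=\{\varphi>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
The masses are conserved, so each $g_j$ is bounded in $L^1(\Omega)$ up to the maximal existence time. Condition (H) is preserved by sums and by positive multiples. By Lemmas \ref{L1}-\ref{L3} it therefore holds for each $b_i$. Theorem \ref{ThDrift} bounds each $u_i$, and Lemma \ref{local} gives global existence.
\end{proof}

\section{Unbounded solutions}

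Here we work in the setting of Theorem \ref{ThSharp} and assume that (A2) fails. Following the approach of \cite{HW,W1}, we find initial data from which no steady state can be reached. Put
$$z(\xi)=\int_\xi^\infty\frac DS,\qquad A=1-\Delta\ \mbox{ with the Neumann condition}.$$
Let $k=1$ in case (I) and $k=2$ in case (II). Since $n<2k$, \eqref{ultra} gives $\|A^{-k}f\|_\infty\leq C_2\|f\|_1$. All functions below are radial if $n\geq2$, and $B_r$ means $(0,r)$ if $n=1$.

\begin{lem}\label{Hardy}
The function $z$ is finite on $(0,\infty)$, and $\int_1^\infty\omega^{-1}(z(\xi))\,d\xi<\infty$.
\end{lem}

\begin{proof}
Let $\nu_i=\omega^{-1}(h(2^i))$. By (A1), \eqref{inv} and the failure of (A2), $\sum2^i\nu_i<\infty$. The numbers $\mu_j=\sum_{i\geq j}2^{(i-j)/2}\nu_i$ then satisfy $\sum2^j\mu_j<\infty$. Since $\nu_i\leq2^{-(i-j)/2}\mu_j$ for $i\geq j$, (A1) and \eqref{mod} give
$$z(2^j)\leq L\sum_{i>j}\omega(\nu_i)\leq C\omega(\mu_j).$$
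By \eqref{inv}, $\omega^{-1}(z)\leq C\mu_j$ on $[2^j,2^{j+1}]$.
\end{proof}

\begin{lem}\label{steady}
There are $r_0\in(0,\frac12)$ and $M_0$ with the following property. Let $u\in C^1(\overline\Omega)$ be nonnegative, with mass $M\geq M_0$. If $v=A^{-k}u$ and $D(u)\nabla u=S(u)\nabla v$, then $\int_{B_{r_0}}u<\frac34M$.
\end{lem}

\begin{proof}
Since $S(0)=0$, uniqueness for ordinary differential equations shows that $u>0$. Hence $z(u)+v$ is constant, and
\begin{equation}\label{zv}
z(u(x))\geq v(y)-v(x)\qquad\mbox{for all }x,y\in\overline\Omega .
\end{equation}
Suppose that $\int_{B_{r_0}}u\geq\frac34M$, and choose $r_1<r_0$ with $\int_{B_{r_1}}u=M/2$. The set $R=B_{r_0}\setminus B_{r_1}$ carries mass at least $M/4$. We show that, for $r_0$ small, there are a point $x_*$ and a constant $c>0$ independent of $u$ such that
\begin{equation}\label{growth}
z(u(x))\geq cM\omega(|x-x_*|^n)\qquad\mbox{for }x\in R .
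\end{equation}

In case (I), for $x\in R$ we have
$$v'(x)=\int_0^x(v-u)\leq C_2Mr_0-M/2\leq-M/4 .$$
So \eqref{growth} follows from \eqref{zv} with $y=x_*=r_1$.

In case (II), the Green function of $A$ is nonnegative. On $B_{1/2}\times B_{1/2}$ it differs from the fundamental solution by a bounded function. For small $r$ it is therefore at least $c_1r^{-2}\omega(r^n)$ on $B_r\times B_r$, and this quantity tends to infinity as $r\to0$. For $r_1\leq r\leq r_0$ we obtain
$$-\Delta v=A^{-1}u-v\geq\Big(\frac{c_1}2r^{-2}\omega(r^n)-C_2\Big)M\geq\frac{c_1}4Mr^{-2}\omega(r^n)\quad\mbox{in }B_r .$$
Radial integration gives $v(0)-v(r)\geq\frac{c_1}{8n}M\omega(r^n)$. So \eqref{growth} holds with $x_*=0$.

If $cM\geq1$, then \eqref{growth} implies $|R\cap\{u>\xi\}|\leq C\omega^{-1}(z(\xi))$. Consequently
$$\frac M4\leq\int_Ru\leq|\Omega|+C\int_1^\infty\omega^{-1}(z(\xi))\,d\xi .$$
By Lemma \ref{Hardy} this is impossible for large $M$.
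\end{proof}

For a continuous probability density $\rho$ let ${\cal Q}(\rho)=\io\rho\,A^{-k}\rho$. Let ${\cal Q}_*\leq C_2$ be its supremum, taken over radial densities if $n\geq2$.

\begin{lem}\label{conc}
We have ${\cal Q}(\rho)\to{\cal Q}_*$ as $\rho$ converges weakly to the Dirac mass at $0$. Moreover, there is $\eta>0$ such that ${\cal Q}(\rho)\geq{\cal Q}_*-\eta$ implies $\int_{B_{r_0}}\rho\geq\frac34$, possibly after the reflection $x\mapsto1-x$ if $n=1$.
\end{lem}

\begin{proof}
Let $e_0,e_1,\dots$ be the orthonormal (radial) eigenfunctions of $A$, with eigenvalues $1=\lambda_0<\lambda_1<\dots$. Then
$${\cal Q}(\rho)=\sum_j\lambda_j^{-k}\Big(\io e_j\rho\Big)^2,\qquad e_j(x)=e_j(0)\,{\cal J}\big(\sqrt{\lambda_j-1}\,|x|\big),$$
where ${\cal J}(r)$ is $\cos r$, the Bessel function $J_0(r)$, or $\sin r/r$ for $n=1,2,3$ respectively. As $|{\cal J}|\leq1$, the $j$-th term is at most $\lambda_j^{-k}e_j(0)^2$. Fatou's lemma gives the first claim, with ${\cal Q}_*=\sum\lambda_j^{-k}e_j(0)^2$. Keeping only the term $j=1$, we get
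$${\cal Q}_*-{\cal Q}(\rho)\geq\lambda_1^{-k}\Big(e_1(0)^2-\Big(\io e_1\rho\Big)^2\Big).$$
If $n\geq2$, then $|e_1(x)|<|e_1(0)|$ for $x\neq0$. If $n=1$, then $e_1$ is a multiple of $\cos\pi x$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThSharp}]
Sufficiency of (A2) is contained in Theorem \ref{ThMain}. Suppose that (A2) fails. Fix a smooth positive density $\rho$ with ${\cal Q}(\rho)\geq{\cal Q}_*-\eta/2$. For large $M$ take
$$u_0=M\rho\geq1,\qquad v_0=A^{-k}u_0,\qquad\mbox{and }w_0=A^{-1}u_0\mbox{ in case (II)}.$$
Then $\dt v(0)=0$. With $G(\xi)=-\int_1^\xi z$, define
$$
{\cal L}=\io\big(G(u)-uv\big)+\frac12\|A^{k/2}v\|_2^2+\frac{k-1}2\|\dt v\|_2^2 .
$$
This is the classical Lyapunov functional if $k=1$, and that of \cite{FS1} if $k=2$. Since $u=(\dt+A)^kv$, differentiation gives
$$
\frac{d{\cal L}}{dt}=-\io\frac{|D(u)\nabla u-S(u)\nabla v|^2}{S(u)}-k\,\|A^{(k-1)/2}\dt v\|_2^2 .
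$$
We have $G(u_0)\leq0$ and $G(\xi)\geq-z(1)\xi$. Completing the square in $v$, we obtain
$$-z(1)M-\tfrac12M^2{\cal Q}(u(t)/M)\leq{\cal L}(t)\leq{\cal L}(0)\leq-\tfrac12M^2{\cal Q}(\rho).$$
Thus ${\cal L}$ is bounded below, and for large $M$ we have ${\cal Q}(u(t)/M)\geq{\cal Q}_*-\eta$ at all times.

Assume that $u$ is bounded. By Lemma \ref{local} the solution is global, and a sequence of its time translates converges in $C^{2,1}(\overline\Omega\times[0,1])$. The dissipation is integrable in time, so the limit satisfies $\dt v=0$ and $D(u)\nabla u=S(u)\nabla v$. It is therefore stationary, with $v=A^{-k}u$, mass $M$ and ${\cal Q}(u/M)\geq{\cal Q}_*-\eta$. For $M\geq M_0$ this contradicts Lemmas \ref{steady} and \ref{conc}.
\end{proof}

\section{Dimensions below two}

For the direct production model \eqref{KS}, the relevant property of the interval is that its dimension is less than two. Let $X$ be a compact metric space with a finite measure. Let $({\cal E},{\cal F})$ be a strongly local regular Dirichlet form on $X$, with generator $\Delta$ and energy measure $\Gamma$. Assume that its semigroup satisfies \eqref{ultra} with $n$ replaced by some $d\in[1,2)$. Examples are compact metric graphs ($d=1$), the interval with weight $x^{d-1}$, and the Sierpi\'nski gasket ($d=2\log3/\log5$, see \cite{BP}).

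We call $(u,v)$ a strong solution of \eqref{KS} on $X$ if the following holds. The function $u$ is nonnegative and belongs to $C([0,T);L^\infty)\cap C^1((0,T);L^2)$. The signal $v$ is given by Duhamel's formula, with $\Delta v_0\in L^\infty$. For $t>0$ we have $u(t)\in{\cal F}$ and
$$\int_X\psi\,\dt u=-\int_XD(u)\,d\Gamma(u,\psi)+\int_XS(u)\,d\Gamma(v,\psi)\qquad\mbox{for all }\psi\in{\cal F}.$$
The next result is an a priori bound. We do not discuss existence in this generality.

\begin{theo}
Let (A0)-(A2) hold with $\omega(s)=s^{2/d-1}$. Then every strong solution has $u$ bounded on $X\times[0,T)$, by a constant independent of $T$. Under (A0), this applies for every mass when $S/D\leq C\xi^{2/d}$ for $\xi\geq1$.
\end{theo}

\begin{proof}
Replace $n$ by $d$, $\|\nabla\varphi\|_2^2$ by ${\cal E}(\varphi,\varphi)$, and $\io b\cdot\nabla\varphi$ by ${\cal E}(v,\varphi)$, where now $\varphi\in{\cal F}$. The choice $\psi=1$ gives conservation of mass. Identity \eqref{test} follows from the chain rule for energy measures \cite{BH}. The proofs of Lemmas \ref{FK} and \ref{L1} use only \eqref{ultra}, the spectral theorem and $d<2$. Sections 3 and 4 use no other property of the space.
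\end{proof}

The classical planar system \cite{HW} shows that the last statement of the theorem fails for $d=2$.

\section{Parabolic-elliptic case}

Finally we allow some or all of the signal equations to be elliptic. The local theory recalled in Lemma \ref{local} covers this case as well.

\begin{theo}
Theorem \ref{ThMain} holds for all $\tau_j,\sigma_j\geq0$. In case (I) it also holds for the J\"ager-Luckhaus equations $-\Delta v_j=g_j-|\Omega|^{-1}\io g_j$.
\end{theo}

\begin{proof}
Since $A^{-1}=\int_0^\infty e^{-r}P_r\,dr$, formulas \eqref{D1} and \eqref{D2} remain valid when $\tau=0$ or $\sigma=0$. So Section 5 applies without change. In the J\"ager-Luckhaus case $|\partial_xv_j|\leq2\|g_j\|_1$, and the Cauchy-Schwarz inequality gives (H) with $\omega(s)=s$.
\end{proof}

In particular, this settles the range $-1<m\leq0$, which \cite{CaoF} treats only for monotone solutions of the J\"ager-Luckhaus system.

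\begin{thebibliography}{99}
\small
\bibitem{Am} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, Teubner-Texte Math. 133 (1993).
\bibitem{BP} M. T. Barlow, E. A. Perkins, Brownian motion on the Sierpi\'nski gasket, Probab. Theory Related Fields 79 (1988).
\bibitem{BCFS} B. Bieganowski, T. Cie\'slak, K. Fujie, T. Senba, Boundedness of solutions to the critical fully parabolic quasilinear one-dimensional Keller-Segel system, Math. Nachr. 292 (2019).
\bibitem{BCL} A. Blanchet, J. A. Carrillo, Ph. Lauren\c{c}ot, Critical mass for a Patlak-Keller-Segel model with degenerate diffusion in higher dimensions, Calc. Var. PDE 35 (2009).
\bibitem{BH} N. Bouleau, F. Hirsch, Dirichlet Forms and Analysis on Wiener Space, de Gruyter, 1991.
\bibitem{CCH} V. Calvez, J. A. Carrillo, F. Hoffmann, Equilibria of homogeneous functionals in the fair-competition regime, arXiv:1610.00939.
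\bibitem{CaoF} X. Cao, M. Fuest, Absence of critical mass phenomena in one-dimensional critical quasilinear Keller-Segel systems, arXiv:2606.18006.
\bibitem{CHR} J. A. Carrillo, K. Hopf, J. L. Rodrigo, On the singularity formation and relaxation to equilibrium in 1D Fokker-Planck model with superlinear drift, arXiv:1901.11098.
\bibitem{CF} T. Cie\'slak, K. Fujie, No critical nonlinear diffusion in 1D quasilinear fully parabolic chemotaxis system, Proc. Amer. Math. Soc. 146 (2018).
\bibitem{CFH} T. Cie\'slak, K. Fujie, T. Hosono, Nonlinear Fisher information, corresponding functional inequalities and applications, preprint, 2025.
\bibitem{CL1} T. Cie\'slak, Ph. Lauren\c{c}ot, Looking for critical nonlinearity in the one-dimensional quasilinear Smoluchowski-Poisson system, Discrete Contin. Dyn. Syst. 26 (2010).
\bibitem{CL2} T. Cie\'slak, Ph. Lauren\c{c}ot, Finite time blow-up for a one-dimensional quasilinear parabolic-parabolic chemotaxis system, Ann. Inst. H. Poincar\'e C 27 (2010).
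\bibitem{DN} J. I. D\'iaz, T. Nagai, Symmetrization in a parabolic-elliptic system related to chemotaxis, Adv. Math. Sci. Appl. 5 (1995).
\bibitem{DW} M. Ding, W. Wang, Global boundedness in a quasilinear fully parabolic chemotaxis system with indirect signal production, Discrete Contin. Dyn. Syst. B 24 (2019).
\bibitem{EI} S. D. Eidel'man, S. D. Ivasi\v{s}en, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{FS1} K. Fujie, T. Senba, Application of an Adams type inequality to a two-chemical substances chemotaxis system, J. Differential Equations 263 (2017).
\bibitem{FS2} K. Fujie, T. Senba, Blowup of solutions to a two-chemical substances chemotaxis system in the critical dimension, J. Differential Equations 266 (2019).
\bibitem{HW} D. Horstmann, G. Wang, Blow-up in a chemotaxis model without symmetry assumptions, European J. Appl. Math. 12 (2001).
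\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov, N. N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, AMS, 1968.
\bibitem{LM} Ph. Lauren\c{c}ot, N. Mizoguchi, Finite time blowup for the parabolic-parabolic Keller-Segel system with critical diffusion, Ann. Inst. H. Poincar\'e C 34 (2017).
\bibitem{Me} Y. Meyer, Wavelets, paraproducts, and Navier-Stokes equations, in: Current Developments in Mathematics 1996, International Press.
\bibitem{NSY} T. Nagai, T. Senba, K. Yoshida, Application of the Trudinger-Moser inequality to a parabolic system of chemotaxis, Funkcial. Ekvac. 40 (1997).
\bibitem{TW1} Y. Tao, M. Winkler, Boundedness in a quasilinear parabolic-parabolic Keller-Segel system with subcritical sensitivity, J. Differential Equations 252 (2012).
\bibitem{TW2} Y. Tao, M. Winkler, A switch in dimension dependence of critical blow-up exponents in a Keller-Segel system involving indirect signal production, arXiv:2411.06475.
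\bibitem{W1} M. Winkler, Does a `volume-filling effect' always prevent chemotactic collapse?, Math. Methods Appl. Sci. 33 (2010).
\bibitem{W2} M. Winkler, A critical blow-up exponent for flux limitation in a Keller-Segel system, Indiana Univ. Math. J. 71 (2022).
\end{thebibliography}

\end{document}
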